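\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\nint}[1]{\lfloor #1\rceil}
\title{Cyclotomic polynomials with irreducible factors of bounded weight over finite fields}
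\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
For every $w\ge3$ we study the pairs $(q,n)$ for which all, or a fixed positive proportion, of the irreducible factors of $\Phi_n(x)$ over $\F_q$ have at most $w$ nonzero terms. Zhu and Wu settled the case in which all factors are trinomials. Let $D$ and $e$ be the degree and the root order that remain when the largest power substitution is removed. We prove that either $D<w$, or $e\mid N(q^t-1)$ for some $t\le w/3$, where $N$ depends only on $w$ and on the proportion. The constant $1/3$ is optimal. For $n$ coprime to $N$, the property is equivalent to $\ord_{\rad(n)}(q)<w$. If all factors have at most $w$ terms, then $D<w^{25w^2}$ over every finite field, and the pairs with this property are characterized by finitely many computable divisibility conditions.
\end{abstract}

\section{Introduction and main results}
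Let $q$ be a power of a prime $p$, and let $n>1$ be coprime to $q$. The irreducible factors of $\Phi_n(x)$ over $\F_q$ share a degree, but they need not have the same number of terms. They are all sparse whenever they come from polynomials of small degree by a substitution $x\mapsto x^h$. We show that this is the only source of sparsity, apart from exceptional orders of a very restricted form.

The \emph{weight} $\wt(f)$ is the size of the support $\supp f$, the set of exponents occurring in $f$. A \emph{factor} of $\Phi_n$ always means a monic irreducible factor over $\F_q$. We denote by $\delta_w(q,n)$ the proportion of factors of $\Phi_n$ that have weight at most $w$, and by $\rad(n)$ the product of the primes dividing $n$.

Explicit factorizations under power substitutions can be found in \cite{BGO,Graner}. Oliveira and Reis \cite{OR} and Cheng \cite{ChengI,ChengII} determined when all irreducible factors of $x^n-1$ have weight at most three. The closest earlier result is that of Zhu and Wu \cite{ZW}, who listed the pairs $(q,n)$ for which all factors of $\Phi_n$ are trinomials. In \cite{ZWa,ZWb} they also gave tests for equality of the weights, for fixed $n$ or for fixed $q$ and fixed reduced degree. The degree bounds in \cite{ZW} depend on identities special to three terms and, in characteristic two, on a parity theorem for trinomials and a machine calculation. Here the weight is arbitrary, and only a positive proportion of the factors is required to be sparse.

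\begin{definition}\label{def:base}
Put $n^*=\rad(n)$ if $8\nmid n$, and $n^*=2\rad(n)$ if $8\mid n$. The \emph{reduced degree} and the \emph{base order} of $(q,n)$ are
\[
 D=\ord_{n^*}(q),\qquad e=\gcd(n,q^D-1).
\]
\end{definition}
The factors of $\Phi_n$ are obtained by substituting $x^{n/e}$ into the factors of $\Phi_e$, which have degree $D$ (Lemma~\ref{lem:reduce}). Hence $D<w$ implies $\delta_w(q,n)=1$.

\begin{theorem}[Root orders]\label{thm:main}
Let $w\ge3$ and $0<\delta\le1$. There is a computable even integer $N=N(w,\delta)$ such that every pair $(q,n)$ with $\delta_w(q,n)\ge\delta$ satisfies one of the following alternatives:
\begin{enumerate}
\item[\textup{(G)}] $D<w$;
\item[\textup{(E)}] $w\le D\le N$, and $e\mid N(q^t-1)$ for some divisor $t$ of $D$ with $t\le w/3$.
\end{enumerate}
In particular, if $\gcd(n,N)=1$, then
\begin{equation}\label{eq:rough}
 \delta_w(q,n)\ge\delta\quad\Longleftrightarrow\quad
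 \delta_w(q,n)=1\quad\Longleftrightarrow\quad\ord_{\rad(n)}(q)<w.
\end{equation}
\end{theorem}
The letters stand for generic and exceptional. For $w=3$, alternative \textup{(G)} contains the quadratic families of \cite{ZW}, and \textup{(E)} contains their base orders $7s$ and $15s$ with $s\mid q-1$. Example~\ref{ex:sharp} shows that the constant in $t\le w/3$ cannot be lowered. The main step is a bound on $D$ that does not involve $q$.

\begin{theorem}[Reduced degrees]\label{thm:degree}
Let $w\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\delta_w(q,n)=1$, then $D<w^{25w^2}$.
\item There is a computable absolute constant $D_1$ such that, for $D\ge D_1$,
\[
 \delta_w(q,n)\le2(\log D)^{-1/(120w^2\log w)}.
\]
\end{enumerate}
\end{theorem}

When every factor is required to be sparse, there is a necessary and sufficient criterion without any restriction on $n$. It has the same form as the description of base orders in \cite{ZW}.

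\begin{theorem}[Finite classification]\label{thm:finite}
Given $w\ge3$, one can compute a Boolean combination of finitely many conditions of the forms
\[
 p=p_0\quad(p_0\text{ prime}),\qquad e\mid v(q)\quad(v\in\Z[T]),
\]
which is equivalent to $\delta_w(q,n)=1$ for all pairs $(q,n)$.
\end{theorem}

We have not carried out this computation for any $w\ge4$, and we do not reprove the explicit list of \cite{ZW} for $w=3$. Nor do we claim that the bounds in Theorem~\ref{thm:degree} are optimal; we do not know whether $D=O(w)$ holds in part (i).

As in \cite{ChengII,ZW}, we compare the minimal polynomial of a root with that of a power of the root. We deform both into polynomials in two variables by approximating their exponents simultaneously, a device used by Schinzel and Zannier \cite{SZ} for powers of sparse polynomials. The new point is Proposition~\ref{prop:descent}: a very good approximation for the power yields a strictly better one for the root itself. Section~\ref{sec:degree} deduces Theorem~\ref{thm:degree}, and Section~\ref{sec:bounded} proves the other two theorems.

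\section{Base orders and their exponents}
\subsection{The reduced degree}
The following reduction is \cite[Lemma~3.2]{ZWb}; compare \cite[Section~2]{ZW}. We recall its proof. The group of $k$th roots of unity in $\overline{\F}_q$ is denoted by $\mu_k$.

\begin{lemma}\label{lem:reduce}
Put $h=n/e$. Then $\rad(e)=\rad(n)$, $\ord_e(q)=D$, and $f(x)\mapsto f(x^h)$ is a bijection from the factors of $\Phi_e$ to those of $\Phi_n$. Every factor $f$ of $\Phi_e$ satisfies $\gcd(\supp f)=1$.
\end{lemma}
\begin{proof}
The first two claims follow from $n^*\mid e\mid q^D-1$. Every prime dividing $n$ divides $q^D-1$, and either $4\mid q^D-1$ or $8\nmid n$. Lifting the exponent at each prime therefore gives $\ord_n(q^D)=h$, so $\ord_n(q)=Dh$. Since $\Phi_n(x)=\Phi_e(x^h)$, comparison of degrees gives the bijection.

Suppose that $f\in\F_q[x^r]$ for a prime $r$. Then $r\ne p$, and the roots of $f$ are stable under $\mu_r$. As they all have order $e$, we get $r^2\mid e$. Their $r$th powers show that $\ord_{e/r}(q)=D/r$, so $n^*\nmid e/r$. This forces $r=2$, $8\mid n$ and $8\nmid e$. But then $D$ is even, so $8\mid q^D-1$ and $8\mid e$, a contradiction.
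\end{proof}

From now on we work with the factors of $\Phi_e$. Note that $\delta_w(q,n)$ is also the proportion of primitive $e$th roots whose minimal polynomial has weight at most $w$.

\subsection{Simultaneous approximation}
Let $\|\theta\|$ be the distance from a real number $\theta$ to the nearest integer $\nint\theta$. For a factor $f$ of $\Phi_e$ and $u\in\Z$, put
\[
 \|u\|_f=\max_{m\in\supp f}\|mu/D\|,\qquad
 \B_f(\rho)=\{u\in\Z/D\Z:\|u\|_f\le\rho\}.
\]
The function $\|\cdot\|_f$ is even and subadditive. By Lemma~\ref{lem:reduce}, it vanishes only on multiples of $D$. For a positive integer $j$,
\begin{equation}\label{eq:linear}
 \|ju\|_f=j\|u\|_f\qquad\text{if }j\|u\|_f\le\tfrac12.
\end{equation}
The sets $\B_f(\rho)$ are Bohr sets, and the next estimates are of a standard kind; see \cite[Section~4.4]{TV}.

\begin{lemma}\label{lem:bohr}
Suppose $\wt(f)\le w$, and let $Q$ be a positive integer.
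\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $u$ there is an integer $j$ with $1\le j\le Q^{w-2}$ and $\|ju\|_f\le1/Q$.
\item $|\B_f(1/Q)|\ge D/Q^{w-2}$.
\item $|\B_f(\rho)|\le\max\{1,6\rho D\}$ for all $\rho>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponents $0$ and $D$ contribute nothing to $\|\cdot\|_f$. Parts (i) and (ii) thus follow from the pigeonhole principle, on dividing $[0,1)^{w-2}$ into cubes of side $1/Q$.

For (iii), we may assume that $\rho<1/6$ and that $\B_f(\rho)$ has a nonzero element. By \eqref{eq:linear}, some multiple $v$ of this element satisfies $2\rho<\|v\|_f\le3\rho$. Then $\|iv\|_f>2\rho$ for $1\le i\le1/(6\rho)$. The translates $\B_f(\rho)+iv$ with $0\le i\le1/(6\rho)$ are therefore disjoint, and there are more than $1/(6\rho)$ of them.
\end{proof}

\section{Power maps and deformations}\label{sec:deform}
\subsection{An auxiliary prime}
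Every small prime may divide $e$, so a small power of a primitive root need not be primitive. We avoid this by keeping one primary component fixed.

\begin{lemma}\label{lem:prime}
There is a prime $\ell\le(2\log_2D+2)^2$ such that $\ell\nmid pD$ and $\ord_{e_0}(q)=D$, where $e_0$ is the largest divisor of $e$ coprime to $\ell$.
\end{lemma}
\begin{proof}
For each prime $r\mid D$, choose a prime power $\ell_r^k\mid e$ such that the order of $q$ modulo $\ell_r^k$ is divisible by the full $r$-part of $D$. Any prime other than $p$, the primes $r$ and the primes $\ell_r$ has the two required properties. At most $2\log_2D+1$ primes are excluded, and the $i$th prime is at most $i^2$ for $i\ge2$.
\end{proof}

Fix such a prime $\ell$. Write a primitive $e$th root as $\alpha=\eta\beta$, where $\eta$ has $\ell$-power order and $\beta$ has order $e_0$. Then
\[
 \sigma(\eta\beta)=\eta\beta^\ell
\]
defines a permutation of the primitive $e$th roots. For the rest of this section, fix $\alpha$ and a power $a=\ell^b$ with $b\ge1$, and put
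\[
 \alpha'=\sigma^b(\alpha)=c\alpha^a,\qquad c=\eta^{1-a},\qquad\tau=[\F_q(c):\F_q].
\]
Since $\tau$ divides both $D$ and $(\ell-1)\ell^k$ for some $k$, we have $\tau\mid\ell-1$. Let $f$ and $g$ be the minimal polynomials of $\alpha$ and $\alpha'$ over $\F_q$.

\subsection{Deformed roots}
For an integer $u$ with $\|u\|_f<1/2$, define
\[
 f_u(x,y)=\sum_{m\in\supp f}\bigl([x^m]f\bigr)\,x^my^{u-\nint{mu/D}}\ \in\ \F_q[y^{\pm1}][x],
\]
and define $g_u$ in the same way. The polynomial $f_u$ is monic of degree $D$ in $x$, its constant term is $f(0)y^u$, and $f_u(x,1)=f(x)$. Since $\F_q[y^{\pm1}]$ is integrally closed, specialization at $y=1$ shows that $f_u$ is irreducible over $\F_q(y)$. By Hensel's lemma its roots are power series
\[
 A_0,\ldots,A_{D-1}\in\F_{q^D}[[y-1]],\qquad A_i(1)=\alpha^{q^i}.
\]
Raising the coefficients to the $q$th power permutes these series cyclically.

For $\varepsilon=\pm1$, take the absolute value on $\F_q(y)$ with $\log|y|=\varepsilon$, and extend it to $\F_{q^D}(y,A_0,\ldots,A_{D-1})$. Put
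\[
 r_i^\varepsilon=\max\{0,\log|A_i|-\varepsilon u/D\}.
\]
The Gauss norm of radius $|y|^{u/D}$ is multiplicative. Applied to $f_u=\prod_i(x-A_i)$, it gives $\sum_ir_i^\varepsilon=\max_{m\in\supp f}\varepsilon(mu/D-\nint{mu/D})$. Consequently
\begin{equation}\label{eq:gauss}
 \|u\|_f=\max_{\varepsilon=\pm1}\ \sum_{i=0}^{D-1}r_i^\varepsilon.
\end{equation}

\begin{lemma}[Persistence of the power relation]\label{lem:persist}
Suppose that $\|u\|_f$ and $\|au\|_g$ are at most $1/(2a^2)$. Then $cA_0^a$ is a root of $g_{au}$, and $\|au\|_g=a\|u\|_f$.
\end{lemma}
\begin{proof}
Put $Z_i=y^{-au}g_{au}(cA_i^a,y)$. For either absolute value, the term of $Z_i$ indexed by $m\in\supp g$ has logarithmic size
\[
 am\bigl(\log|A_i|-\varepsilon u/D\bigr)+\varepsilon\bigl(mau/D-\nint{mau/D}\bigr)
 \le aDr_i^\varepsilon+\|au\|_g.
\]
Let $I$ be the set of $i$ for which $A_i$ is conjugate to $A_0$ over $\F_{q^\tau}(y)$. The product $R=\prod_{i\in I}Z_i$ is a norm of the integral element $Z_0$, so it lies in $\F_{q^\tau}[y^{\pm1}]$. By \eqref{eq:gauss}, all its exponents lie in $[-E,E]$, where $E=D(a\|u\|_f+\|au\|_g)$. As $\tau\le a-1$,
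\[
 2E\le D(a+1)/a^2<D/\tau.
\]
On the other hand, the $D/\tau$ indices $i$ divisible by $\tau$ belong to $I$, and for these $Z_i(1)=g\bigl((\alpha')^{q^i}\bigr)=0$. Thus $R$ vanishes at $y=1$ to order at least $D/\tau$. It follows that $R=0$, and hence $Z_0=0$.

Applying Frobenius to the coefficients, we see that the roots of $g_{au}$ are the $D$ series $c^{q^i}A_i^a$. Formula \eqref{eq:gauss} for $f_u$ and for $g_{au}$ now gives $\|au\|_g=a\|u\|_f$.
\end{proof}

\subsection{Descent of approximations}
The lemma needs an approximation that is good for both $f$ and $g$. Given a very good one for $g$ alone, we first pass to a multiple and then remove the multiplier by Kummer theory.

\begin{proposition}[Descent]\label{prop:descent}
Suppose $\wt(f)\le w$, where $w\ge3$, and let $Q\ge2a^2$ be an integer. If $\|au\|_g\le Q^{1-w}$, then
\[
 \|(\ell-1)u\|_f\le\frac{\ell-1}{a}\,\|au\|_g.
\]
\end{proposition}
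\begin{proof}
By Lemma~\ref{lem:bohr}(i), choose $j\le Q^{w-2}$ with $\|ju\|_f\le1/Q$. Since $j\|au\|_g\le1/Q<1/2$, we have $\|jau\|_g=j\|au\|_g$ and $g_{jau}(x,y)=g_{au}(x,y^j)$. Let $A$ be the root of $f_{ju}$ with $A(1)=\alpha$, and put $A'=cA^a$. Lemma~\ref{lem:persist}, applied to $ju$, gives
\begin{equation}\label{eq:joint}
 g_{au}(A',y^j)=0,\qquad\|ju\|_f=\frac ja\,\|au\|_g.
\end{equation}
Inside $\F_{q^D}((y-1))$, consider the fields
\[
 K=\F_q(y,A),\qquad K_i=\F_q(y^i,A')\quad(i\mid j).
\]
Specialization at $y=1$ shows that $g_{au}(x,y^j)$ is irreducible over each $\F_q(y^i)$. Hence $[K_i:\F_q(y^i)]=D$ and $[K_1:K_i]=i$.

\smallskip\noindent\emph{Step 1: $c\in K$ and $K=K_1$.}
Let $c'$ be a conjugate of $c$ over $K$. Then $c'A^a$ is a root of $g_{jau}$, so $c'\alpha^a=(\alpha')^{q^i}$ for some $i$. The components of order prime to $\ell$ give $\beta^a=\beta^{aq^i}$. Since $\ord_{e_0}(q)=D$, this implies $D\mid i$ and $c'=c$. As $c$ is separable over $K$, it lies in $K$. Thus $K_1\subseteq K$, and both fields have degree $D$ over $\F_q(y)$.

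\smallskip\noindent\emph{Step 2: intermediate fields.}
Let $L$ be the compositum of $K_j$ and $K\cap\F_{q^D}$. It contains every root of unity in $K$, and $L/K_j$ is cyclic of degree dividing $D$. Let $L\subseteq L'\subseteq K$, and let $\gamma\in K^*$ have a positive power in $L'$. If $\gamma$ has degree $k$ over $L'$, the constant term of its minimal polynomial is $\gamma^k$ times a root of unity. This root of unity lies in $K$, hence in $L'$. Therefore
\begin{equation}\label{eq:binomial}
 \text{the minimal polynomial of $\gamma$ over $L'$ is }X^k-\gamma^k.
\end{equation}
Taking $\gamma=y$ and comparing degrees gives $L'=K_k$ with $k=[K:L']$. In particular, $L=K_d$ for some $d\mid j$.

\smallskip\noindent\emph{Step 3: $A\in L$.}
Since $A^a=A'/c\in L$ and $p\nmid a$, the extension $L(A)/L$ is separable. By Step~2 it is generated by a power of $y$. Nondegeneracy of the trace form provides a power $y^i\in L(A)$ with $\Tr_{L(A)/L}(Ay^i)\ne0$. The element $C=Ay^i$ has a positive power in $L$, so \eqref{eq:binomial} and the nonzero trace force $C\in L$. Then $y^{ia}=C^a/A^a\in L$, and hence $d\mid ia$.

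The first $D$ powers of $A'$ form a basis both of $L/\F_q(y^d)$ and of $K/\F_q(y)$. The norm of $C$ from $K$ to $\F_q(y)$ therefore lies in $\F_q(y^d)$. This norm equals $\pm f(0)y^{ju+iD}$, so $d\mid iD$. Since $\gcd(a,D)=1$, we obtain $d\mid i$. Thus $A=Cy^{-i}\in L$.

\smallskip\noindent\emph{Step 4: the degree of $A$ over $K_j$.}
Put $s=[K_j(A):K_j]$. By Step~3, $s$ divides $[L:K_j]=j/d$, which divides $D$. Let $\xi$ be a root of unity of $\ell$-power order whose powers include $c$ and $\mu_a$. Then $[K_j(\xi):K_j]$ divides $(\ell-1)\ell^k$ for some $k$, and $[K_j(\xi,A):K_j(\xi)]$ divides $a$. Since $\ell\nmid D$, it follows that $s\mid\ell-1$.

The cyclic extension $L/K_j$ has only one subextension of degree $s$, namely $K_{j/s}$. Hence $A\in K_{j/s}$, and $A$ has degree at most $D$ over $\F_q(y^{j/s})$. Its minimal polynomial over that field must be $f_{ju}$. Consequently $j/s$ divides $\nint{mju/D}$ for every $m\in\supp f$. Dividing the inequalities $|mju/D-\nint{mju/D}|\le\|ju\|_f$ by $j/s$ and using \eqref{eq:joint}, we get
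\[
 \|su\|_f\le\frac sj\,\|ju\|_f=\frac sa\,\|au\|_g.
\]
Since $s\mid\ell-1$, subadditivity completes the proof.
\end{proof}

\begin{corollary}\label{cor:inject}
If $w\ge3$, $\wt(f)\le w$, $Q\ge2a^2$ is an integer and $0<\rho\le Q^{1-w}$, then
\[
 |\B_g(\rho)|\le\bigl|\B_f\bigl((\ell-1)\rho/a\bigr)\bigr|.
\]
\end{corollary}
\begin{proof}
As $a$ is invertible modulo $D$, the proposition gives a map $au\mapsto(\ell-1)u$ from the first set to the second. If $v$ and $v'$ have the same image, then $(\ell-1)(v-v')\equiv0\pmod D$. Since $(\ell-1)\|v-v'\|_g\le1/2$, formula \eqref{eq:linear} gives $v=v'$.
\end{proof}

\section{Bounds for the reduced degree}\label{sec:degree}
We keep the prime $\ell$ and the permutation $\sigma$ of Section~\ref{sec:deform}.

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(i)}]
Put $Q=2\ell^2$, and suppose $D>Q^{(w-1)(w-2)}$. Choose $\rho$ minimal such that $|\B_g(\rho)|>1$ for some factor $g$ of $\Phi_e$. Then $\rho>0$, and Lemma~\ref{lem:bohr}(ii) gives $\rho\le Q^{1-w}$. Write a root of $g$ as $\sigma(\alpha)$. By Corollary~\ref{cor:inject} with $a=\ell$, the minimal polynomial $f$ of $\alpha$ satisfies $|\B_f((\ell-1)\rho/\ell)|>1$. This contradicts minimality, so
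\[
 D\le(2\ell^2)^{(w-1)(w-2)}.
\]
With $z=\log_2D$, Lemma~\ref{lem:prime} now gives $z/(5+4\log_2(z+1))<w^2$. The left side increases with $z$. For $z_0=25w^2\log_2w$ we have $z_0+1\le14w^3$, and hence $5+4\log_2(z_0+1)<25\log_2w$. Therefore $z<z_0$.
\end{proof}

For part (ii), we show that the sparse factors leave gaps of many different lengths along each orbit of $\sigma$. Put $M=12w^2$. For a primitive $e$th root $\alpha$, let $X_\alpha$ be the set of integers $i$ such that the minimal polynomial of $\sigma^i(\alpha)$ has weight at most $w$.

\begin{lemma}[Gaps in an orbit]\label{lem:gaps}
Let $b\ge1$ be an integer with $\ell^{Mb}\le D$. Among any $M$ adjacent blocks of $b$ consecutive integers, at least one is disjoint from $X_\alpha$.
\end{lemma}
\begin{proof}
Suppose that every block meets $X_\alpha$. Put $s=6(w-1)(w-2)$, so that $2s+1\le M$. Using every second block, choose $i_0<\dots<i_s$ in $X_\alpha$ with
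\[
 b+1\le i_{k+1}-i_k\le3b-1.
\]
Let $f^{(k)}$ be the minimal polynomial of $\sigma^{i_k}(\alpha)$. Put $Q=\ell^{6b}$ and $\rho=Q^{1-w}$, so that $\rho^{w-2}=\ell^{-sb}$. Each $a=\ell^{i_{k+1}-i_k}$ satisfies $2a^2\le Q$ and $(\ell-1)/a<\ell^{-b}$. Lemma~\ref{lem:bohr} and $s$ applications of Corollary~\ref{cor:inject} give
\[
 D\ell^{-sb}\le|\B_{f^{(s)}}(\rho)|\le|\B_{f^{(0)}}(\ell^{-sb}\rho)|\le\max\{1,6\rho D\ell^{-sb}\}.
\]
This is impossible, because $D\ell^{-sb}>1$ and $6\rho<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}\textup{(ii)}]
By Lemma~\ref{lem:prime}, there is a computable absolute $D_1\ge3$ such that $\log_\ell D\ge(\log D)^{1/2}$ for $D\ge D_1$. Let $r\ge0$ be the integer with $M^r\le\log_\ell D<M^{r+1}$. Lemma~\ref{lem:gaps}, applied with $b=1,M,\ldots,M^{r-1}$, shows by induction that $X_\alpha$ has at most $(M-1)^r$ elements in $[0,M^r)$. Since $\sigma$ is a permutation, averaging over $\alpha$ gives
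\[
 \delta_w(q,n)\le(1-1/M)^r\le2\exp\bigl(-(r+1)/M\bigr)\le2(\log_\ell D)^{-1/(M\log M)}.
\]
Finally, $M\le w^5$, so $M\log M\le60w^2\log w$.
\end{proof}

\section{Base orders of bounded degree}\label{sec:bounded}
\subsection{Separation of terms}
We use Kelley's form \cite[Theorem~2.3]{Kelley} of an estimate of Canetti et al.\ \cite[Lemma~7]{CFKLLS}. It states that a polynomial with $s\ge2$ terms over a finite field $F$ has at most
\begin{equation}\label{eq:kelley}
 2\,|F^*|^{1-1/(s-1)}\,C^{1/(s-1)}
\end{equation}
roots in $F^*$, where $C$ is the largest size of a coset in $F^*$ on which it vanishes.

\begin{lemma}\label{lem:separate}
Given positive integers $R,N$ and a real $\epsilon>0$, there is a computable integer $H=H(R,N,\epsilon)\ge N$ with the following property. Let $b_i$ be a family of at most $R$ integers, and call $i,j$ equivalent if $e\mid N(b_i-b_j)$. Suppose that $b_i-b_j$ has order greater than $H$ in $\Z/e\Z$ whenever $i,j$ are inequivalent. Then, for all but a proportion at most $\epsilon$ of the primitive $e$th roots $\alpha$, the sum $\sum_i\alpha^{b_i}$ vanishes only if its subsum over each equivalence class vanishes.
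\end{lemma}
\begin{proof}
Choose an integer $H_1$ with $2^{R^2+1}H_1^{-1/R}\le\epsilon$, and put $H=(NH_1)!$. For each inequivalent pair, the order of $b_i-b_j$ has a prime-power divisor greater than $NH_1$. Select one such divisor for each pair, and let $\Pi$ be the set of underlying primes, so that $|\Pi|\le R^2$. Let $U$ be the group of $N$th powers in the $\Pi$-primary part of $\mu_e$. The character $\xi\mapsto\xi^{b_i-b_j}$ of $U$ is trivial for equivalent pairs, and it has order greater than $H_1$ for inequivalent pairs.

Let $S_J(\alpha)$ be the subsum over a class $J$, and let $b_J$ be one of its exponents. For $\xi\in U$,
\[
 \sum_i(\alpha\xi)^{b_i}=\sum_JS_J(\alpha)\,\xi^{b_J}.
\]
Suppose that some $S_J(\alpha)$ is nonzero; this depends only on the coset $\alpha U$. Pull the right side back along a power map from $F^*=\F_{q^D}^*$ onto $U$. If the resulting polynomial vanishes on a coset of a subgroup, then two of its characters agree on that subgroup, which therefore has index greater than $H_1$. By \eqref{eq:kelley}, the sum vanishes on a proportion at most $2H_1^{-1/R}$ of $\alpha U$. If $\alpha$ is primitive, then the primitive roots make up a proportion at least $\prod_{r\in\Pi}(1-1/r)\ge2^{-R^2}$ of $\alpha U$. Summing over cosets proves the lemma.
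\end{proof}

\subsection{The weight of a typical factor}
The constant $1/3$ in Theorem~\ref{thm:main} comes from the next count.

\begin{lemma}\label{lem:product}
Let $g_1,\ldots,g_t$ be polynomials over a field with a common support $S$, where $\min S=0$, $\max S=d$ and $\gcd S=1$. Let $\lambda_1,\ldots,\lambda_t$ be distinct integers. As a polynomial in $x$, the product $\prod_ig_i(y^{\lambda_i}x)$ has at least $\min\{td+1,3t\}$ terms.
\end{lemma}
\begin{proof}
Assume $\lambda_1>\dots>\lambda_t$. Call $(m_1,\ldots,m_t)\in S^t$ \emph{dominant} if all its partial sums $m_1+\dots+m_i$ are maximal among the tuples with the same total. By partial summation, a dominant tuple is the unique maximizer of $\sum\lambda_im_i$ with that total. The corresponding monomial cannot cancel, so it suffices to count totals of dominant tuples.

The tuples $(d,\ldots,d,m,0,\ldots,0)$ with $m\in S$ are dominant and give $t(|S|-1)+1$ totals. This suffices if $|S|=d+1$ or $|S|\ge4$. In the remaining case, $S=\{0,k,d\}$ with $d\ge3$ and $\gcd(k,d)=1$, and we have $2t+1$ totals, all congruent to $0$ or $k$ modulo $d$.

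For $0\le i\le t-2$, consider $(d,\ldots,d,k,k,0,\ldots,0)$ with $i$ entries equal to $d$. In any tuple with the same total, the number of entries $k$ is congruent to $2$ modulo $d$, and hence is at least $2$. Such a tuple has at most $i$ entries $d$, so the displayed tuple is dominant. Since $2k\not\equiv0,k\pmod d$, this gives $t-1$ further totals.
\end{proof}

\begin{proposition}\label{prop:typical}
Given $D$ and $\delta>0$, there is a computable positive integer $N$ with the following property. For every pair $(q,n)$ of reduced degree $D$, there is a divisor $t$ of $D$ such that $e\mid N(q^t-1)$ and the proportion of factors of weight less than $\min\{D+1,3t\}$ is less than $\delta$.
\end{proposition}
\begin{proof}
For $v\in\Z[T]$, let $o(v)$ be the order of $v(q)$ in $\Z/e\Z$. For $d\mid D$, put $P_d=(T^D-1)/\Phi_d(T)$. With $R=2^D$ and $\epsilon=\delta/(2D+2)$, define
\[
 Y_0=1,\qquad N_i=D\cdot Y_i!,\qquad Y_{i+1}=D^DH(R,N_i,\epsilon),\qquad N=N_D.
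\]
For some $i\le D$, the interval $(Y_i,Y_{i+1}]$ contains none of the numbers $o(P_d)$. Fix this $i$, and let $\mathcal D$ be the set of $d\mid D$ with $o(P_d)>Y_{i+1}$. Put $\Psi=\prod_{d\in\mathcal D}\Phi_d$, and let $t$ be the least common multiple of $\mathcal D$, with $t=1$ if $\mathcal D$ is empty.

Suppose first that $\Psi\mid v$. Multiply the identity $DT^{D-1}=\sum_{d\mid D}\Phi_d'P_d$ by $v$ and evaluate at $q$. The terms with $d\in\mathcal D$ vanish modulo $e$, and the others are annihilated by $Y_i!$. Hence $o(v)\mid N_i$. Taking $v=T^t-1$ gives $e\mid N(q^t-1)$.

Suppose next that $\Psi\nmid v$, where $v$ has degree less than $D$ and coefficients in $\{0,\pm1\}$. Choose $d\in\mathcal D$ with $\Phi_d\nmid v$. The resultant of $\Phi_d$ and $v$ is a nonzero integer $\Delta$ in the ideal $(v,\Phi_d)$, with $|\Delta|\le D^D$. Thus $\Delta P_d(q)$ is a multiple of $v(q)$ modulo $e$, and
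\[
 o(v)\ge o(P_d)/D^D>H(R,N_i,\epsilon).
\]

For $I\subseteq\{0,\ldots,D-1\}$, put $v_I=\sum_{k\in I}T^k$. Up to sign, the coefficients of the minimal polynomial of $\alpha$ are
\[
 E_j(\alpha)=\sum_{|I|=j}\alpha^{v_I(q)}\qquad(0\le j\le D).
\]
By the last two paragraphs, Lemma~\ref{lem:separate} applies to each $E_j$, and its classes are the classes of $v_I$ modulo $\Psi$. Outside a set of primitive roots of proportion at most $\delta/2$, therefore, $E_j(\alpha)\ne0$ whenever one of its class subsums is nonzero. Fix $\alpha$ outside this set.

The ring $\Z[T]/(\Psi)$ is a free $\Z$-module in which $T^t=1$ and $1,T,\ldots,T^{t-1}$ are distinct. Choose an additive map $\lambda$ from it to $\Z$ that takes distinct values on these $t$ elements. Then
\[
 \sum_I(-x)^{|I|}\alpha^{v_I(q)}y^{\lambda(v_I)}=\prod_{k=0}^{t-1}g_k\bigl(y^{\lambda(T^k)}x\bigr),
 \qquad g_k(x)=\prod_{\substack{0\le m<D\\ m\equiv k\ (\mathrm{mod}\ t)}}(1-\alpha^{q^m}x).
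\]
The $g_k$ have degree $D/t$ and are conjugate over $\F_q$, so they have a common support. Its greatest common divisor is one by Lemma~\ref{lem:reduce}, since $\prod_kg_k$ is the reversal of a factor of $\Phi_e$. By Lemma~\ref{lem:product}, the coefficient of $x^j$ on the left is nonzero for at least $\min\{D+1,3t\}$ values of $j$. As $\lambda(v_I)$ is constant on classes, each such $j$ has a nonzero class subsum, and so $E_j(\alpha)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:degree}(ii), the inequality $\delta_w(q,n)\ge\delta$ implies $D\le D_0$ for a computable $D_0=D_0(w,\delta)$. Let $N\ge D_0$ be an even common multiple of the integers given by Proposition~\ref{prop:typical} for the degrees up to $D_0$. The proposition gives $t\mid D$ with $e\mid N(q^t-1)$, and a factor whose weight is at most $w$ and at least $\min\{D+1,3t\}$. Thus $D<w$ or $3t\le w$.

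If $\gcd(n,N)=1$, then \textup{(E)} would give $e\mid q^t-1$ and hence $D\le t<w$, which is a contradiction. Moreover $n$ is odd, so $D=\ord_{\rad(n)}(q)$. This proves \eqref{eq:rough}.
\end{proof}

\subsection{A finite criterion}
The next lemma is a version in characteristic $p$ of Mann's theorem \cite{Mann}; see Dvornicich and Zannier \cite{DZ} for results of this kind.

\begin{lemma}\label{lem:mann}
Let $M$ be the product of the primes not exceeding $R$. Let $b_1,\ldots,b_R$ and $c_1,\ldots,c_R$ be integers, and call $i,j$ equivalent if $e\mid M(b_i-b_j)$. If $\sum_ic_i\alpha^{b_i}=0$ for every primitive $e$th root $\alpha\in\overline{\F}_q$, then the same holds for the subsum over each class.
\end{lemma}
\begin{proof}
Let $r$ be a prime dividing $e$, and let $r^k$ be the $r$-part of $e$. If $r>R$, replace the $r$-primary component $\eta$ of $\alpha$ by $\eta,\eta^2,\ldots,\eta^R$. These substitutions preserve the order, and a Vandermonde determinant shows that the subsum over each residue class of $b_i$ modulo $r^k$ vanishes. If $r\le R$, multiply $\alpha$ by the elements of $\mu_{r^{k-1}}$. The order is again preserved, and independence of characters gives the same conclusion modulo $r^{k-1}$. Apply this to the primes dividing $e$ in turn.
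\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Theorem~\ref{thm:degree}(i), only finitely many values of $D=\ord_e(q)$ need be considered. Each value is specified by conditions $e\mid q^k-1$ and their negations, so we may fix $D$. Then $\delta_w(q,n)=1$ if and only if every product of $w+1$ of the coefficients $E_0(\alpha),\ldots,E_D(\alpha)$, with distinct indices, vanishes at all primitive $e$th roots. Such a product has the form
\[
 \sum_{i=1}^Rc_i\alpha^{v_i(q)},
\]
where the $c_i\in\Z$ and $v_i\in\Z[T]$ depend only on $D$ and the chosen indices.

The partition in Lemma~\ref{lem:mann} is determined by which of the conditions $e\mid M(v_i(q)-v_j(q))$ hold. It remains to treat one class $J$. Fix $i_0\in J$ and put $b_i=v_i(q)-v_{i_0}(q)$ for $i\in J$. The $b_i$ generate a cyclic subgroup of $\Z/e\Z$ of some order $M'\mid M$. Their lattice of relations contains $M\Z^J$, so it is determined by which of the finitely many conditions
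\[
 e\ \Big|\ \sum_{i\in J}n_i\bigl(v_i(q)-v_{i_0}(q)\bigr)\qquad(0\le n_i<M)
\]
hold. From this lattice one computes $M'$ and the images $k_i$ of the $b_i$ under some isomorphism of the subgroup with $\Z/M'\Z$.

The subsum over $J$ vanishes at all primitive $e$th roots if and only if $\sum_{i\in J}c_ix^{k_i}$ vanishes at all primitive $M'$th roots. Equivalently, $p$ divides every coefficient of the remainder of this polynomial modulo $\Phi_{M'}$ in $\Z[x]$. That condition either always holds or says that $p$ belongs to a computable finite set.
\end{proof}

\section{Consequences and examples}
\subsection{Sparse factorizations of $x^n-1$}
Oliveira and Reis \cite{OR} asked whether, for a given $q$, there are only finitely many primes $n$ such that all irreducible factors of $x^n-1$ have weight at most three. Cheng \cite{ChengI,ChengII} answered this affirmatively. The same answer holds for every weight, with a set of exceptional primes that is independent of $q$.

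\begin{corollary}\label{cor:global}
Let $w\ge3$, and let $n>1$ be coprime to $qN(w,1)$. All irreducible factors of $x^n-1$ over $\F_q$ have weight at most $w$ if and only if $\ord_{\rad(n)}(q)<w$. In particular, for fixed $q$ and $w$, only finitely many primes $n$ have this property.
\end{corollary}
\begin{proof}
Apply \eqref{eq:rough} to the divisors $d>1$ of $n$, noting that $\ord_{\rad(d)}(q)$ divides $\ord_{\rad(n)}(q)$. A prime $n$ with the property must divide $qN(w,1)\prod_{t<w}(q^t-1)$.
\end{proof}

\subsection{Exceptional orders}
\begin{example}[Optimality of $w/3$]\label{ex:sharp}
Let $w=3t$ with $3\nmid t$, and let $q=2^r$ with $r>1$ and $3\nmid r$. By Zsigmondy's theorem \cite{Zs}, there is a prime $\ell$ with $\ord_\ell(2)=rt$. Then $\ell>rt$, $\ell\ne7$ and $\ord_\ell(q)=t$. For $n=7\ell$ we have $D=w$ and $e=n$.

Write a primitive $n$th root as $\theta\beta$, with $\theta$ of order $7$ and $\beta\in\F_{q^t}$. Since $3\nmid rt$, its minimal polynomial over $\F_{q^t}$ is a scalar substitution of $x^3+x+1$ or of $x^3+x^2+1$. Its minimal polynomial over $\F_q$ is a product of $t$ conjugates of this trinomial, so it has no term $x^{3t-1}$ or no term $x$, respectively. Hence $\delta_w(q,n)=1$. If $r>N$, then $e\nmid N(q^{t'}-1)$ for $1\le t'<t$. The value $t=w/3$ is therefore needed in \textup{(E)}.
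\end{example}

\begin{example}[Binary primitive polynomials]
Let $q=2$ and let $w\ge3$ be odd. A primitive polynomial of degree $k\ge3$ has odd weight. Its weight is less than $k+1$, since it does not divide $x^{k+1}-1$. Hence $\delta_w(2,n)=1$ for $n=2^k-1$ with $k=w$ or $k=w+1$. Here $D=k$ and $e=n$, because $2^k-1=n\le(2^D-1)k/D$. Both orders thus fall under \textup{(E)}, and $N(w,1)>2^{2w/3}$. For $w=3$ they are the orders $7$ and $15$ of \cite{ZW}.
\end{example}

\end{document}
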